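# From LTL to Parity Automata with One Exponential: A Dichotomy for Fragments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthesis from linear temporal logic (LTL) usually goes through a deterministic parity automaton (DPA), whose size can be doubly exponential. We determine which nestings of operators cause the second exponential. We consider all fragments of LTL that are defined by forbidding nestings, or equivalently, that are closed under deleting operators. Every such fragment either has a single exponential translation to DPAs, or contains one of finitely many explicit families of formulas that need $2^{2^{\Omega(n)}}$ states. Which case holds can be decided in polynomial time from the forbidden nestings. Synthesis for Boolean combinations of formulas of the fragment is in EXPTIME in the first case and EXPSPACE-hard in the second. If specifications can be reset, the second case becomes 2EXPTIME-complete. The upper bound rests on a "Safraless" translation whose size is governed by a linear-algebraic rank. For example, all formulas built with $\mathbf X,\mathbf F,\mathbf G,\mathbf U$ and $\vee$ have single exponential DPAs, at any nesting depth.

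## 1 Introduction

Deterministic automata for LTL are doubly exponential in the worst case [KR10], and LTL synthesis is 2EXPTIME-complete [PR89, Ros92]. Esparza, Křetínský, Raskin and Sickert [EKRS17] reached the double exponential bound without Safra's construction, by passing through limit-deterministic Büchi automata. Their approach has since been used in synthesis tools [LMS20] and extended to past operators [LP26]. Such translations are optimal for the logic as a whole. They do not tell us which specifications need the second exponential.

This question has been studied one fragment at a time. The closest work is by Alur and La Torre [AL04]. They showed that Boolean combinations of formulas built with $\mathbf F,\mathbf X,\wedge$ have single exponential deterministic automata, and that adding $\vee$ makes them doubly exponential. Games for related fragments were classified in [MT02, ALM03]. Other single exponential fragments include GR(1) [BJP+12] and extended bounded response formulas [CGG+20]. For limit-deterministic automata, Kini and Viswanathan save an exponential by forbidding $\mathbf U$ below $\mathbf G$ [KV15]. Satisfiability and model checking have been classified by the set of permitted operators [BSS+09, BMS+11]. To our knowledge, no complete classification was known for determinization or synthesis, even by sets of operators.

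We classify all fragments that are closed under deleting operators from the syntax tree. These include the fragments obtained by restricting the set of operators, by bounding nesting or alternation depths, and by forbidding certain operators in the scope of others. The double exponential has four causes, together with their duals. One of them is the familiar formula $\mathbf F\bigwedge_i(p_i\vee\mathbf Fq_i)$ of [AL04]. A fragment that bounds the repetition of all of them has single exponential DPAs. In particular, no fragment has intermediate growth such as $2^{n^{\log n}}$ or $2^{2^{\sqrt n}}$. The same line separates EXPTIME from EXPSPACE-hard synthesis.

The positive part has two steps. First, we give a translation for all of LTL that is exponential in a polynomial of the size and the *rank* of the formula. As in [EKRS17], a state is a list, colors come from indices in the list, and the key is to bound the length of the list. Rank plays the role that the width of a base plays there. Our list entries are monoid elements, as in Colcombet's proof of McNaughton's theorem [Col11]. Second, we show that formulas without the hard patterns reduce to formulas of polynomial rank. This step was suggested by the observation of Kuhtz and Finkbeiner [KF09] that a temporal operator with one evaluated argument unrolls into a planar monotone circuit. We do not use their results.

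**Structure of the paper.** Section 2 fixes notation, and Section 3 states the dichotomy. Section 4 presents the rank-based translation, and Section 5 bounds the rank. Section 6 proves the lower bounds, and Section 7 concludes. Three longer proofs are in the appendices.

## 2 Preliminaries

**LTL.** Formulas are in negation normal form. They are built from $\mathbf{tt},\mathbf{ff}$ and literals with $\wedge,\vee,\mathbf X,\mathbf F,\mathbf G,\mathbf U,\mathbf R$, and are interpreted over $\Sigma^\omega$ with $\Sigma=2^{Ap}$. The size of a formula is the number of nodes of its syntax tree, and size bounds $n$ are at least 2. By *temporal operator* we mean $\mathbf F,\mathbf G,\mathbf U$ or $\mathbf R$. A formula without them is *local*; it may contain $\mathbf X$.

We have $\mathbf F\beta\equiv\mathbf{tt}\,\mathbf U\beta$, $\mathbf G\beta\equiv\mathbf{ff}\,\mathbf R\beta$, and the expansion laws
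$$\alpha\mathbf U\beta\equiv\beta\vee(\alpha\wedge\mathbf X(\alpha\mathbf U\beta)),\qquad \alpha\mathbf R\beta\equiv\beta\wedge(\alpha\vee\mathbf X(\alpha\mathbf R\beta)).$$
Along a word, the truth values of $\alpha\mathbf U\beta$ form the least solution of the first law. Those of $\alpha\mathbf R\beta$ form the greatest solution of the second.

When a finite word $u$ of length $t$ is fixed, we write
$$\psi_i=\{v\in\Sigma^\omega\mid u[i..t)\,v\models\psi\}\qquad(0\le i\le t)$$
for the set of continuations that make $\psi$ true at position $i$. We write $\top$ for $\Sigma^\omega$.

**Parity automata.** A DPA has colors on transitions, and accepts if the least color seen infinitely often is even. We use two standard facts (see [Tho97]).

* **(P1)** A Boolean combination of $l$ DPAs, each with at most $N$ states and $d$ colors, has a DPA with $N^l2^{O(ld\log(ld))}$ states and $O(ld)$ colors. It is obtained from the product with a latest appearance record.
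* **(P2)** Parity games of size $N$ with $d$ colors can be solved in time $N^{O(d)}$.

**Shapes and fragments.** A *shape* is a term built from a leaf symbol $\bullet$ with $\wedge,\vee,\mathbf F,\mathbf G,\mathbf U,\mathbf R$, up to the order of the arguments of $\wedge$ and $\vee$. It is *propositional* if it has no temporal operator. Its *dual* exchanges $\wedge$ with $\vee$, $\mathbf F$ with $\mathbf G$, and $\mathbf U$ with $\mathbf R$. A *context* $C$ is a shape with one hole $\square$. Its *spine* is the path from the root to the hole, and $C^m$ is its $m$-fold composition.

An *instance* of a shape is obtained by replacing the leaves with arbitrary local formulas and inserting $\mathbf X$ anywhere. We identify a shape with its *generic* instance, whose leaves are distinct propositions.

A *minor* of a shape is obtained by repeatedly replacing a subterm with one of its arguments. A *fragment* is a nonempty set $\mathcal F$ of shapes closed under minors. Its formulas are the instances of its shapes. By Kruskal's tree theorem, every fragment is defined by finitely many excluded minors. For example, "no $\mathbf U$ below $\mathbf G$" excludes $\mathbf G(\bullet\mathbf U\bullet)$.

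**Synthesis.** The *synthesis problem for $\mathcal F$* takes a Boolean combination of formulas of $\mathcal F$, with negation allowed, and a partition of $Ap$ into inputs and outputs. It asks whether some Mealy controller realizes the specification. In the problem *with resets*, the combination may also contain formulas
$$\psi@r:=\mathbf F(r\wedge\mathbf{XG}\neg r\wedge\psi),$$
where $\psi$ is a formula of $\mathcal F$ and $r$ is a proposition. This formula says that $\psi$ holds at the last occurrence of $r$.

## 3 The Dichotomy

Let the shape $Y$ and the contexts $\gamma_\wedge,\gamma_\vee$ range over
$$Y\in\{\mathbf F\bullet,\ \mathbf G\bullet,\ \bullet\mathbf U\bullet,\ \bullet\mathbf R\bullet\},\qquad\gamma_\wedge\in\{\bullet\wedge\square,\ \square\,\mathbf R\bullet\},\qquad\gamma_\vee\in\{\bullet\vee\square,\ \square\,\mathbf U\bullet\}.$$
Let $\mathcal T$ consist of

* the shapes $\gamma_\wedge[Y]$ other than $\bullet\wedge\mathbf F\bullet$, and
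* the shapes $\bullet\wedge\gamma_\vee[\mathbf F\bullet]$ and $\gamma_\vee[\bullet\wedge\mathbf F\bullet]$.

A *hard family* is a sequence $P_m=D[C^m[\bullet]]$, $m\ge1$, for a fixed choice of $D$ and $C$ from one row of the following table, or the dual of such a sequence. We call $C$ (or its dual) the *period* of the family.

| Type | $D$ | $C$ |
|---|---|---|
| I | $\mathbf F\square$, $\ \bullet\mathbf U\square\ $ or $\ \square\,\mathbf R\bullet$ | $\gamma_\vee[Y]\wedge\square$ |
| II | $\square$ | $\gamma_\wedge[Y]\ \mathbf U\ \square$ |
| III | $\square$ | $Y\ \mathbf U\ \gamma_\wedge[\square]$ |
| IV | $\square$ | $\square\ \mathbf U\ \tau$ with $\tau\in\mathcal T$ |

**Theorem 1.** *Let $\mathcal F$ be a fragment.*

1. *Suppose $\mathcal F$ contains no entire hard family. Then every Boolean combination of size $n$ of formulas of $\mathcal F$ can be translated, in time $2^{\mathrm{poly}(n)}$, into a DPA with $2^{\mathrm{poly}(n)}$ states and $\mathrm{poly}(n)$ colors. Synthesis for $\mathcal F$ is in EXPTIME, with or without resets.*
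2. *Suppose $\mathcal F$ contains an entire hard family. Then for every $k$ it has an $\mathbf X$-free formula of size $O(k)$ whose deterministic parity, Rabin, Streett and Muller automata all have at least $2^{2^k}$ states. Synthesis for $\mathcal F$ is EXPSPACE-hard, and with resets it is 2EXPTIME-complete.*

*Given a finite list of excluded minors that defines $\mathcal F$, one can decide in polynomial time which case holds.*

**Example 1.** The formulas
$$(\cdots((c\,\mathbf U(p_1\wedge\mathbf Gq_1))\,\mathbf U(p_2\wedge\mathbf Gq_2))\cdots)\,\mathbf U(p_m\wedge\mathbf Gq_m)$$
form a family of type IV, so they need doubly exponential automata. If every $\mathbf G$ is replaced by $\mathbf F$, they have single exponential DPAs, by Proposition 1 and Theorem 2 below.

In a syntax tree, an *$\wedge$-edge* leads from $\wedge$ to a child or from $\mathbf R$ to its left child. A *$\vee$-edge* leads from $\vee$ to a child or from $\mathbf U$ to its left child. A shape is

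* *disjunctive* if no temporal operator lies below an $\wedge$-edge, that is, it has no minor $\gamma_\wedge[Y]$;
* *conjunctive* if no temporal operator lies below a $\vee$-edge, that is, it has no minor $\gamma_\vee[Y]$;
* *linear* if every binary node has a propositional child.

These classes are closed under minors, and none of them contains $P_2$ for any hard family.

**Corollary 1.** *Boolean combinations of instances of disjunctive, conjunctive and linear shapes have single exponential DPAs.*

This covers GR(1) and the single exponential fragments of [AL04], and allows unbounded alternation of least and greatest fixed points.

**Corollary 2.** *The fragment with operator set $O\subseteq\{\wedge,\vee,\mathbf F,\mathbf G,\mathbf U,\mathbf R\}$ has single exponential DPAs iff $O$ is contained in $\{\vee,\mathbf F,\mathbf G,\mathbf U\}$, in $\{\wedge,\mathbf F,\mathbf G,\mathbf R\}$, or in $\{\wedge,\vee\}$.*

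*Proof.* These three sets are covered by Corollary 1. Any other $O$ contains a temporal operator, one of $\wedge,\mathbf R$, and one of $\vee,\mathbf U$. If it contains $\mathbf U$ or $\mathbf R$, the fragment contains a family of type III or its dual. Otherwise it contains a family of type I or its dual. ∎

## 4 From Rank to DPA

View sets of words as vectors over $\mathbb F_2$. The *rank* of $\varphi$ is the least $r\ge1$ with the following property: for every subformula $\psi$ and every finite word $u$, the sets $\psi_0,\dots,\psi_{|u|}$ span a space of dimension at most $r$.

**Theorem 2.** *A formula of size $n$ and rank $r$ has a DPA with $2^{O(n^3r^3\log(nr))}$ states and $O(n^2r)$ colors. It can be constructed in time $2^{\mathrm{poly}(n,r)}$.*

### 4.1 Types and weights

List the subformulas as $\theta^1,\dots,\theta^n=\varphi$, with arguments before their parents. The *type* of $v\in\Sigma^\omega$ is the vector of their truth values on $v$. Let $T\subseteq\{0,1\}^n$ be the set of types, and let $\pi_k$ be the projection to the first $k$ coordinates.

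By the expansion laws, each finite word $u$ induces a map $e_u:T\to T$ that sends the type of $v$ to the type of $uv$. Moreover, $\pi_k(e_u(y))$ depends only on $\pi_k(y)$. We regard the sets $\theta^j_i$ as functions on $T$. They are then the coordinates of $e_{u[i..t)}$.

**Lemma 1.** *There are at most $2^{O(nr^2\log(nr))}$ maps $e_u$.*

*Proof.* Fix $u$ of length $t$. Call $\theta_i$ *new* if it is not in the span of $\theta_{i+1},\dots,\theta_t$. Each subformula $\theta$ has at most $r$ new functions. Every $\theta_i$ is a sum of new functions $\theta_{i'}$ with $i'\ge i$.

A new function at position $t$ is an input coordinate. A new function at a position $i<t$ is computed by $O(1)$ gates from at most three functions. Each of these is at position $i+1$, or is at position $i$ and belongs to a proper subformula. So $e_u$ is computed by a Boolean circuit with $O(nr^2)$ binary gates. Counting circuits gives the bound. ∎

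The *weight* of a map $e:T\to T$ is
$$\rho(e)=\sum_{k=1}^n|\pi_k(e(T))|.$$
Extending $u$ on either side does not increase any summand of $\rho(e_u)$.

**Lemma 2.** *The maps induced by the suffixes of a finite word have at most $h:=n^2r+1$ different weights.*

*Proof.* Fix $u$ and $k$. Let $A_i$ be the space of functions $T\to\mathbb F_2$ that factor through $\pi_k\circ e_{u[i..t)}$. Its dimension is the $k$-th summand of the weight, and $A_i\subseteq A_{i+1}$. Let $Z$ be the span of all $\theta^j_i$, so that $\dim Z\le nr$.

If $A_i$ contains $\theta^1_{i+1},\dots,\theta^k_{i+1}$, then it contains every Boolean function of them, and $A_i=A_{i+1}$. Hence $A_i\ne A_{i+1}$ implies $A_i\cap Z\ne A_{i+1}\cap Z$. So each of the $n$ summands changes at most $nr$ times. ∎

Order $T$ lexicographically. In the coordinates of $\mathbf G$- and $\mathbf R$-formulas put $1$ before $0$, and elsewhere put $0$ before $1$. Fix $w\in\Sigma^\omega$, and write $e_{i,t}$ for $e_{w[i..t)}$.

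The *weight of position $i$ at time $t$* is $\rho(e_{i,t})$. It is nondecreasing in $i$ and nonincreasing in $t$. The *verdict of $i$ at time $t$* is the last coordinate of $e_{0,i}(\min e_{i,t}(T))$. Put $\rho_i=\lim_t\rho(e_{i,t})$ and $\rho^*=\max_i\rho_i$, and call $i$ *late* if $\rho_i=\rho^*$. All sufficiently large positions are late.

**Lemma 3.** *If $i$ is late, then at all sufficiently large times its verdict is $1$ iff $w\models\varphi$.*

*Proof.* A *thread* is a sequence $y_0y_1\cdots$ in $T$ with $y_j=e_{w(j)}(y_{j+1})$ for all $j$. The types of the suffixes of $w$ form a thread $y^*$. By König's lemma, for large $t$ the set $e_{i,t}(T)$ consists exactly of the $i$-th entries of threads.

If the $\pi_k$-projections of two threads differ at some position, they differ at all later ones. So there are finitely many threads, and $\rho^*$ is the sum over $k$ of the numbers of their $\pi_k$-projections. Since $i$ is late, any two different $\pi_k$-projections already differ at position $i$.

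Let $y\ne y^*$ be a thread, and let $k$ be the first coordinate in which the two sequences differ somewhere. Then $y_i$ and $y_i^*$ first differ in coordinate $k$. This coordinate is not determined by $w$ and the earlier coordinate sequences, so $\theta^k$ starts with a temporal operator. The $k$-th coordinates of $y$ and $y^*$ solve the same expansion law. That of $y^*$ is the least solution for $\mathbf F,\mathbf U$ and the greatest for $\mathbf G,\mathbf R$. Hence $y^*_i<y_i$.

Thus $\min e_{i,t}(T)=y_i^*$ for large $t$, and $e_{0,i}(y^*_i)$ is the type of $w$. ∎

### 4.2 Construction of the DPA

**States and initial state.** After $t$ letters, the state represents a list of positions $0=i_1<i_2<\cdots$ with strictly increasing weights. Position $i$ is stored as the pair $(e_{0,i},e_{i,t})$, which determines its weight and its verdict. The initial list is $[(\mathrm{id},\mathrm{id})]$.

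**Transition function.** On a letter $a$:

1. Replace each second component $e$ by $e\circ e_a$.
2. Append position $t+1$ as $(e_{0,t+1},\mathrm{id})$. The map $e_{0,t+1}$ is available in the first entry.
3. Simultaneously delete all entries whose weight equals that of their predecessor.

**Coloring.** If no entry is deleted, the color is $2h+3$. Otherwise let $j\in[2,h+1]$ be the index of the first deleted entry. The color is $2j$ if entry $j-1$ has verdict $1$, and $2j+1$ otherwise.

*Proof of Theorem 2.* By Lemma 2, the lists have length at most $h$. With Lemma 1 this gives the size bounds. The set $T$ and the maps $e_a$ can be computed in exponential time, and only reachable states are built.

As the length is bounded, deletions occur infinitely often. Let $j$ be the least index that is the first deleted one infinitely often. From some time on, entry $j-1$ represents a fixed position $i$.

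Infinitely many different positions are deleted at index $j$, and almost all of them are late. When a late position is deleted, its weight is at least $\rho^*$ and equals the weight of $i$. Hence $\rho_i\ge\rho^*$, so $i$ is late. By Lemma 3, the least color seen infinitely often is $2j$ if $w\models\varphi$, and $2j+1$ otherwise. ∎

## 5 From Excluded Patterns to Parity in $2^{\mathrm{poly}(n)}$

Until Theorem 3, all formulas in this section are generic instances of shapes. Every statement has a dual, obtained by complementing all sets and all letters.

### 5.1 Tilings

Fix $u$ of length $t$. Let $I\subseteq[0,t)$ be an interval and $V\subseteq\Sigma^\omega$. We call $I\times V$ a *tile for $\psi$* if, for every $i\in I$, either $V\subseteq\psi_i$ or $V\cap\psi_i=\emptyset$. So inside a tile, the truth value may depend on the position but not on the continuation.

Let $\kappa(\psi)$ be the supremum, over all $u$, of the least number of tiles that partition $[0,t)\times\Sigma^\omega$. Extra propositions in the alphabet do not affect this number. For a context, put $\kappa(C)=\kappa(C[\bullet])$.

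Each $\psi_i$ with $i<t$ is a disjoint union of sets $V$ from such a partition. Therefore
$$\operatorname{rank}(\varphi)\le1+\max\{\kappa(\psi)\mid\psi\text{ is a subformula of }\varphi\}.\tag{1}$$

**Lemma 4.** *Let $\psi$ be obtained by substituting $\chi^1,\dots,\chi^l$ for the leaves of a shape $\theta$. A set $I\times V$ that is a tile for every $\chi^j$ can be partitioned into at most $\kappa(\theta)$ tiles for $\psi$. Consequently,*
$$\kappa(C[\chi])\le\kappa(C)\,\kappa(\chi),\qquad\kappa(\alpha\circ\beta)\le3\,\kappa(\alpha)\,\kappa(\beta),\qquad\kappa(\mathbf F\alpha),\ \kappa(\mathbf G\alpha)\le3\,\kappa(\alpha),$$
*where $\circ$ is any binary operator.*

*Proof.* Let $I=[a,b)$ and $v\in V$. Record the truth values of $\chi^1,\dots,\chi^l$ along $uv$, from position $a$ on. This gives a word $u'g(v)$, where $u'$ has length $b-a$ and does not depend on $v$. With $\theta_j$ taken relative to $u'$, we have
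$$\psi_i\cap V=g^{-1}(\theta_{i-a})\qquad(i\in I).\tag{2}$$
So a tiling for $\theta$ on $u'$ pulls back along $g$.

The first inequality follows because every set $I\times V$ is a tile for a proposition. For the others, intersect the tilings of the arguments. It remains to see that a shape $\theta$ with one operator has $\kappa(\theta)\le3$. Indeed, $\theta_i=\theta_t$ on a possibly empty final interval, and $\theta_i\in\{\emptyset,\top\}$ before it. ∎

### 5.2 Three basic classes

The bounds of Lemma 4 multiply, so deep formulas need an additive measure. The *variation* of a finite sequence $f$ of sets is
$$\operatorname{var}(f)=|\{i\mid f_i\not\subseteq f_{i+1}\}|+|\{i\mid f_{i+1}\not\subseteq f_i\}|.$$
Passing to a subsequence does not increase it, and it is subadditive under pointwise union and intersection. The sequence $f$ consists of at most $\operatorname{var}(f)+1$ constant runs. The next lemma is proved in Appendix A.

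**Lemma 5.** *Let $r,s,x$ be sequences of sets on $[a,b)$, and let $x_b$ be any set. Suppose that for each $i\in[a,b)$ the set $x_i$ is one of*
$$x_{i+1},\qquad s_i\cup x_{i+1},\qquad s_i\cup(r_i\cap x_{i+1}),\qquad s_i\cup r_i.$$
*Then $\operatorname{var}(x)\le\operatorname{var}(r)+\operatorname{var}(s)+4$.*

**Lemma 6.** *Let $\psi$ be a disjunctive, conjunctive or linear shape of size at most $n$, and fix $u$. There is a sequence $x$ on $[0,t)$ with $\operatorname{var}(x)\le4n$ such that $\psi_i$ always belongs to $\{x_i,\top\}$, to $\{\emptyset,x_i\}$, or to $\{\emptyset,x_i,\top\}$, respectively. Hence $\kappa(\psi)\le10n$.*

*Proof.* We use induction on $\psi$. For propositional $\psi$, a constant sequence works. At a temporal operator we define $x$ backwards from $x_t=\psi_t$. We put $x_i=x_{i+1}$ if $\psi_i$ is one of the permitted constants, and $x_i=\psi_i$ otherwise. We treat $\mathbf F$ and $\mathbf G$ as $\mathbf U$ and $\mathbf R$ with a constant left argument.

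*Disjunctive shapes.* Let $r$ and $s$ be the sequences for the left and the right argument.

* For $\vee$, take $x=r\cup s$.
* For $\mathbf U$, the expansion law shows that $\psi_i$ is $\top$ or one of the sets listed in Lemma 5.
* For $\mathbf R$, the left argument is propositional. So $\psi_i\in\{\top,\,x_{i+1},\,s_i\cap x_{i+1},\,s_i\}$, and the dual of Lemma 5 applies with $r=\top$.

Conjunctive shapes are dual.

*Linear shapes.* Let $\pi$ be a propositional argument, and let $\chi$ be the other argument, with sequence $s$.

* For $\wedge$ and $\vee$, take $x=s$.
* For $\pi\mathbf U\chi$ and $\chi\mathbf R\pi$, we have $\psi_i\in\{\emptyset,\top,\,x_{i+1},\,s_i\cup x_{i+1},\,s_i\}$. Lemma 5 applies with $r=\emptyset$.
* The cases $\pi\mathbf R\chi$ and $\chi\mathbf U\pi$ are dual.

Finally, each of the at most $4n+1$ runs of $x$ needs two tiles. ∎

### 5.3 Thin shapes

A shape is *$m$-thin* if it has no minor $C^m[\bullet]$ where $C$ is the period of a hard family. Here the top context $D$ of type I is dropped. Section 5.4 accounts for the difference.

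A shape is *$\mathbf U$-benign* if it has no minor in $\mathcal T$. It is *$\mathbf R$-benign* if its dual is $\mathbf U$-benign, and *tame* if it is $\mathbf U$-benign or $\mathbf R$-benign. Disjunctive shapes are $\mathbf U$-benign, and conjunctive shapes are $\mathbf R$-benign.

**Lemma 7.** *A $\mathbf U$-benign shape that is not disjunctive has the form $S[\beta]$, where*

* *$S[\bullet]$ is disjunctive, and the spine of $S$ has no $\wedge$-edge and no $\vee$-edge;*
* *$\beta$ is built from propositional shapes with $\wedge$ and $\mathbf F$.*

*In particular, tame shapes of size at most $n$ have $\kappa\le100n^2$.*

*Proof.* Left arguments of $\mathbf R$ are propositional, because $Y\mathbf R\bullet\in\mathcal T$. So some $\wedge$-node has a temporal operator below it. Let $\beta$ be the subterm at a topmost such node.

All temporal operators of $\beta$ are $\mathbf F$, because $\bullet\wedge Y\in\mathcal T$ for the other $Y$. None of them lies below a $\vee$ in $\beta$, because $\bullet\wedge(\bullet\vee\mathbf F\bullet)\in\mathcal T$.

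The path to $\beta$ has no $\wedge$-edge by the choice of $\beta$. It has no $\vee$-edge because $\gamma_\vee[\bullet\wedge\mathbf F\bullet]\in\mathcal T$. The subterms that hang off this path are therefore left arguments of $\mathbf R$ or $\mathbf U$. If one of them had a minor $\gamma_\wedge[Y]$, this minor would have to be $\bullet\wedge\mathbf F\bullet$. That would give the excluded minor $(\bullet\wedge\mathbf F\bullet)\,\mathbf U\bullet$. So $S[\bullet]$ is disjunctive.

Since $\beta$ is conjunctive, the bound follows from Lemmas 4 and 6. ∎

We describe an edge by a context, with the hole at its lower end. An edge is *bad* if it has one of the following forms.

| Edge | Condition on the sibling $\tau$ |
|---|---|
| $\tau\wedge\square$ or $\tau\,\mathbf R\,\square$ | not conjunctive |
| $\tau\vee\square$ or $\tau\,\mathbf U\,\square$ | not disjunctive |
| $\square\,\mathbf U\,\tau$ | not $\mathbf U$-benign |
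| $\square\,\mathbf R\,\tau$ | not $\mathbf R$-benign |

A *$\mathbf U$-edge* is an edge $\tau\mathbf U\square$ where $\tau$ is not propositional. An *$\mathbf R$-edge* is defined dually. A path is *safe* if

* it has no bad edge,
* it does not have both a $\mathbf U$-edge and an $\wedge$-edge, and
* it does not have both an $\mathbf R$-edge and a $\vee$-edge.

**Lemma 8.** *Every downward path in an $m$-thin shape has $O(m)$ bad edges, and is a concatenation of $O(m)$ safe paths and single edges.*

*Proof.* We can obtain minors by keeping selected edges of the path, contracting the others, and replacing the siblings by minors of them. In this way each bad edge reduces to a period of type I, II or IV, or to the dual of one. There are 54 such periods, so there are fewer than $54m$ bad edges.

Cut the path from the top into *rounds*. A round is a maximal safe path followed by one more edge, and a safe remainder may be left at the end. Each round violates one of the three conditions. Fewer than $54m$ rounds violate the first.

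Suppose $16m$ rounds violate the second condition, and group them into consecutive pairs. From each pair, take a $\mathbf U$-edge of the upper round and an $\wedge$-edge of the lower round. These two edges reduce to one of the 8 periods of type III. Some period then occurs $m$ times, which contradicts thinness. The third condition is dual. ∎

The central estimate is proved in Appendix B.

**Proposition 1.** *A context of size at most $n$ with a safe spine has $\kappa=O(n^5)$.*

**Proposition 2.** *An $m$-thin shape of size at most $n$ has rank at most $n^{2^{O(m)}}$.*

*Proof.* Let $K_b$ be the largest value of $\kappa$ among such shapes with at most $b$ bad edges on each path. Put $K_{-1}=1$.

Walk down from the root as long as the current node has exactly one non-tame child, always moving to that child. This writes the shape as $C[\chi]$, where all siblings along the spine of $C$ are tame. By Lemmas 4, 7 and 8 and Proposition 1, we have $\kappa(C)\le n^{O(m)}$.

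Either all arguments of $\chi$ are tame, or $\chi$ has two non-tame arguments. In the second case, the edges to both arguments are bad. Hence
$$K_b\le n^{O(m)}\cdot3\max(K_{b-1},100n^2)^2.$$
As $b=O(m)$, we get $\kappa\le n^{2^{O(m)}}$. Subterms of thin shapes are thin, so (1) applies. ∎

### 5.4 Distributing the outermost operator

The formula $\mathbf F\bigvee_i(p_i\wedge\mathbf Fq_i)$ avoids the hard families, but its argument has exponential rank. The remedy is to distribute $\mathbf F$ over $\vee$.

Call the edges $\mathbf F\square$, $\tau\mathbf U\square$ and $\square\mathbf R\tau$ *existential*, and their duals *universal*. Existential edges distribute over $\vee$, and universal edges distribute over $\wedge$. An existential edge reduces to one of the contexts $D$ of type I.

A shape is *$m$-free* if no hard family has its member $P_m$ among the minors of the shape.

**Lemma 9.** *An $m$-free shape of size at most $n$ is equivalent to a positive Boolean combination of at most $n^{2^{O(m)}}$ of its minors, all of which are $m$-thin. Here the leaves of a minor keep their propositions. For fixed $m$, the combination can be computed in polynomial time.*

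*Proof.* After splitting at the outermost Boolean connectives, we may assume that the root is temporal. Let $\chi$ be its existential child, if it has one. We define a set $\Delta(\chi)$ of minors with $\chi\equiv\bigvee\Delta(\chi)$ by recursion. If $\chi$ is conjunctive, then $\Delta(\chi)=\{\chi\}$. Otherwise:

* For $\alpha\vee\beta$, take $\Delta(\alpha)\cup\Delta(\beta)$.
* For $\alpha\wedge\beta$, take all conjunctions of a member of $\Delta(\alpha)$ with a member of $\Delta(\beta)$.
* For a temporal root, replace its existential child $\alpha$, if any, by each member of $\Delta(\alpha)$. Keep the rest unchanged.

In each member of $\Delta(\chi)$, every $\vee$-node that has a temporal operator below it lies below a universal edge.

Two factors larger than 1 are multiplied only at $\wedge$-nodes with two non-conjunctive children. A path in $\chi$ has fewer than $8m$ such nodes. Otherwise they would give, together with the existential edge above $\chi$, a minor $P_m$ of type I. If every path has at most $b$ such nodes, then $|\Delta(\chi)|\le|\chi|^{2^b}$ by induction on $\chi$.

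Dually, write the universal child of the root as a conjunction of minors. Distribute the root over both decompositions, and consider a resulting minor $\psi$. Every $\wedge$-node of $\psi$ with a temporal operator below it lies below an existential edge: either the edge at the root, or the one given by the dual of the property above. So a minor $C^m[\bullet]$ of $\psi$ with $C$ of type I would extend to a minor $D[C^m[\bullet]]$, which is excluded. The dual of type I is symmetric, and the other types have $D=\square$. Thus $\psi$ is $m$-thin. ∎

**Theorem 3.** *There are constants $c_m=2^{O(m)}$ such that every instance of size $n$ of an $m$-free shape has a DPA with at most $2^{n^{c_m}}$ states and $n^{c_m}$ colors. For fixed $m$, it can be constructed in time $2^{\mathrm{poly}(n)}$.*

*Proof.* Replace the maximal local subformulas by $\bullet$, and erase the remaining occurrences of $\mathbf X$. The result $s$ has size at most $n$ and is a minor of the given shape, so it is $m$-free. Lemma 9, Proposition 2, Theorem 2 and (P1) give a DPA for the generic instance of $s$.

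Since $\mathbf X$ commutes with all operators, the given formula is equivalent to $s$ with local formulas at the leaves. Each of these looks at most $n$ letters ahead. Store the last $n$ letters, and feed the values of the local formulas to the DPA with delay $n$. This multiplies the number of states by $2^{O(n^2)}$. ∎

## 6 Lower Bounds

### 6.1 Automata

We show that every hard family can store an array of exponential length and look up any one entry later.

A *$k$-table* for a formula $P$ consists of finite words $B(x,b)$ of one common length, and infinite words $Q(x)$, for $0\le x<2^k$ and $b\in\{0,1\}$. Each $Q(x)$ has the form $q\,(q')^\omega$ for letters $q,q'$. We require that for all bits $b_0,\dots,b_{2^k-1}$ and all $x$,
$$B(0,b_0)\,B(1,b_1)\cdots B(2^k-1,b_{2^k-1})\;Q(x)\models P\quad\text{iff}\quad b_x=1.$$
The following proposition is proved in Appendix C.

**Proposition 3.** *For every hard family and every $k\ge1$, some member $P_m$ with $m=O(k)$ has a $k$-table. The words $B(x,b)$ and $Q(x)$ can be computed in time polynomial in $k$.*

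Any two of the $2^{2^k}$ possible prefixes are distinguished by some $Q(x)$. They must therefore lead to different states of a deterministic automaton.

### 6.2 Synthesis

**Proposition 4.** *If $\mathcal F$ contains a hard family, then synthesis for $\mathcal F$ is EXPSPACE-hard, and synthesis with resets is 2EXPTIME-hard.*

*Proof.* The fragment contains one of the shapes $Y$. With negation and constants we can therefore express $\mathbf F\lambda$ and $\mathbf G\lambda$ for local $\lambda$. A formula $\lambda_0\wedge\mathbf G\lambda$ of polynomial size forces the controller to run a given sequential circuit of polynomial size. The latches and gates of the circuit are output propositions, and the circuit may read bits chosen by either player.

*Without resets.* EXPSPACE equals alternating exponential time [CKS81]. Fix such a machine and an input, and assume that binary existential and universal choices alternate. Encode a computation, with its choices and suitable padding, as a string $b$ of $2^k$ bits, where $k$ is polynomial.

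As in the Cook–Levin theorem, $b$ encodes an accepting computation iff it passes a collection of local tests. A test has a name $z$ of polynomial length and reads $d=O(1)$ bits, at addresses $x_1(z),\dots,x_d(z)$. The addresses and the outcome can be computed in polynomial time.

Take $d$ copies $P^{(1)},\dots,P^{(d)}$ of the formula of Proposition 3, over disjoint output propositions. The circuit works as follows.

1. For $x=0,\dots,2^k-1$, it reads $b_x$ and writes $B(x,b_x)$ to every copy. The bit comes from the environment if it encodes a universal choice, and from the controller otherwise.
2. It reads a test $z$ from the environment and bits $a_1,\dots,a_d$ from the controller. These bits are required to pass the test.
3. It writes $Q(x_i(z))$ to copy $i$, and raises a flag $f_i$ iff $a_i=1$.

The specification is the conjunction of the circuit formula and $\bigwedge_i(P^{(i)}\leftrightarrow\mathbf Ff_i)$. It forces $a_i=b_{x_i(z)}$. So the controller wins iff it can always complete a string that passes all tests. This holds iff the machine accepts.

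*With resets.* 2EXPTIME equals alternating exponential space [CKS81]. Take such a machine that halts on all branches, and let halting configurations repeat forever. Encode a configuration, together with the choice made in it, by $2^{k-1}$ bits. The players produce encodings $c_0,c_1,\dots$ as above.

Use two banks of $d$ copies, with reset propositions $r_0$ and $r_1$. Bank $j\bmod2$ is reset at the first letter of $c_j$, and then receives the array $c_jc_{j+1}$. After $c_{j+1}$, the environment may stop the process and choose a local test. The tests check that $c_{j+1}$ is the successor of $c_j$ and is not rejecting. For $j=0$ they also check that $c_0$ is initial. The chosen test is carried out on bank $j\bmod2$ as in steps 2 and 3, and no further reset occurs.

Let the flag $\mathit{stop}_\beta$ signal a test on bank $\beta$. The specification is the circuit formula together with
$$\mathbf F\,\mathit{stop}_\beta\ \to\ \bigwedge_i\big(P^{(\beta,i)}@r_\beta\leftrightarrow\mathbf Ff_i\big)\qquad(\beta=0,1).$$
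The controller wins iff it can keep the computation correct and non-rejecting. This holds iff the machine accepts. ∎

### 6.3 Proof of Theorem 1

Suppose $\mathcal F$ contains no entire hard family. There are finitely many families, and $P_m$ is a minor of $P_{m+1}$. So for some $m$, all shapes of $\mathcal F$ are $m$-free. Theorem 3, (P1) and (P2) give part 1 without resets.

For $\psi@r$, take the DPA for $\psi$ and increase its colors by 2. Restart it at each occurrence of $r$. Emit color 1 at each restart, and at every step before the first restart. This gives part 1 with resets.

Part 2 follows from Propositions 3 and 4 and the 2EXPTIME upper bound for LTL synthesis [PR89].

For the decision procedure, suppose $s$ is a minor of some $P_m$. The operators of $s$ come from at most $|s|$ copies of the period, and the other copies can be contracted. So $s$ is a minor of $P_{|s|}$. Hence $\mathcal F$ contains the family iff no excluded shape $s$ is a minor of $P_{|s|}$.

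The minor relation can be decided in polynomial time by dynamic programming. Indeed, $s$ is a minor of $s'$ iff $s=\bullet$, or $s$ is a minor of an argument of $s'$, or the roots agree and the arguments of $s$ are minors of the corresponding arguments of $s'$. For $\wedge$ and $\vee$, both orders of the arguments are tried. ∎

## 7 Conclusion

For fragments of LTL defined by forbidden nestings, one finite list of patterns decides whether determinization costs one exponential or two. The same list governs the complexity of synthesis, and one construction covers all single exponential fragments.

Several questions remain.

* Without resets, some hard fragments have synthesis in EXPSPACE, such as the one built with $\mathbf F,\wedge,\vee$ [AL04]. Others are 2EXPTIME-complete. We have not located this second boundary.
* A class of formulas that is not closed under minors can have small automata even though its closure contains a hard family. Theorem 1 does not classify such classes.
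* The exponent in Theorem 3 has not been optimized, and we have not implemented the translation.

## A Proof of Lemma 5

Fix one applicable option at each position, and delete the positions that use the first option. This removes only repetitions from $x_a,\dots,x_b$, and replaces $r$ and $s$ by subsequences. We may therefore assume that only the last three options occur. Then $s_i\subseteq x_i$ for all $i<b$.

The pair $(x_{b-1},x_b)$ contributes at most 2 to the variation of $x_a,\dots,x_b$. For $i<b-1$, say that a sequence $f$ *rises* at $i$ if $f_i\not\subseteq f_{i+1}$, and *drops* at $i$ if $f_{i+1}\not\subseteq f_i$.

*Drops.* Let $(A_i)$ be the statement $x_i\subseteq s_i\cup r_i$. A drop of $x$ at $i$ uses the third or fourth option, and so establishes $(A_i)$. Suppose that $(A_{i+1})$ holds and neither $r$ nor $s$ drops at $i$. Then $x_{i+1}\subseteq s_i\cup r_i$, so $x$ does not drop at $i$ and $(A_i)$ holds.

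Hence, if $x$ drops at $i$ and at $j>i$, then $r$ or $s$ drops in $[i,j)$. So $x$ has at most one more drop than $r$ and $s$ together.

*Rises.* Call a rise of $x$ at $i$ *special* if $s$ does not rise at $i$. In this case $s_i\subseteq x_{i+1}$, so the fourth option is used and $r_i\not\subseteq x_{i+1}$.

Let $(B_i)$ be the statement $r_i\subseteq x_i$. A special rise at $i$ establishes $(B_i)$. Suppose that $(B_{i+1})$ holds and $r$ does not rise at $i$. Then $r_i\subseteq x_{i+1}$, so there is no special rise at $i$, and $(B_i)$ holds for each of the three options.

Hence the number of special rises exceeds the number of rises of $r$ by at most one. Adding up the contributions proves the lemma. ∎

## B Proof of Proposition 1

Fix $u$. We first analyze a single $\wedge$- or $\vee$-edge. On suitable intervals, each continuation either fixes the value of the parent or makes the sibling behave like a proposition.

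**Lemma 10.** *Consider an $\wedge$-edge or $\vee$-edge that is not bad. Let $\psi$ be the subterm at its upper end, of size at most $n$, and let $\tau$ be the sibling. Then $[0,t)$ splits into $O(n^2)$ intervals $I$. For each of them there is a partition $\Sigma^\omega=V\cup V'\cup V''$ such that $I\times V$ is a tile for $\tau$, and $I\times V'$ and $I\times V''$ are tiles for $\psi$.*

*Proof.* By duality, consider a $\vee$-edge. Then $\tau_i\subseteq\psi_i$ for all $i$.

If $\tau$ is disjunctive, Lemma 6 gives $O(n)$ intervals, on each of which $\tau_i\in\{x,\top\}$ for a fixed set $x$. Take $V'=x$, $V=\top\setminus x$ and $V''=\emptyset$.

Otherwise $\psi=\chi\mathbf U\tau$, and $\tau=S[\beta]$ as in Lemma 7. Write $\beta\equiv\pi\wedge\eta$, where $\pi$ is propositional or $\mathbf{tt}$, and $\eta$ is the conjunction of the outermost $\mathbf F$-subterms of $\beta$. The sets $\eta_i$ decrease with $i$. Since $\eta$ is conjunctive, they take $O(n)$ values by Lemma 6. So they form $O(n)$ runs. Fix a run $J$, with value $H$.

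If $v\notin H$, then $\eta$ is false along $uv$ at all positions from the start of $J$ on. The same then holds for $\beta$. It holds for $\tau$ as well, because the spine of $S$ passes only through $\mathbf F$, $\mathbf G$ and right arguments of $\mathbf U$ and $\mathbf R$. Finally it holds for $\psi$. We can thus take $V''=\top\setminus H$.

The set $J\times H$ is a tile for $\beta$. Apply (2) and Lemma 6 to the disjunctive shape $S[\bullet]$. This splits $J$ into $O(n)$ intervals, on each of which $\tau_i\cap H\in\{x,H\}$ for a fixed $x\subseteq H$. Take $V'=x$ and $V=H\setminus x$. ∎

Now let $C$ have a safe spine. We distinguish two cases.

**Case 1: the spine does not have both a $\mathbf U$-edge and an $\mathbf R$-edge.** Number its $\wedge$- and $\vee$-edges $1,\dots,g$ from the top. Let $\psi^j$ be their upper ends and $\tau^j$ their siblings. The common refinement of the interval partitions of Lemma 10 has $O(n^3)$ intervals. Fix one of them, $I$, with its sets $V_j,V_j',V_j''$.

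Classify each continuation $v$ by the least $j$ with $v\notin V_j$, and by whether $v\in V'_j$ or $v\in V''_j$. The continuations in $\bigcap_jV_j$ form one more class. This gives at most $2g+1$ classes $W$.

For a class with index $j$, the set $I\times W$ is a tile for $\tau^1,\dots,\tau^{j-1}$ and $\psi^j$. For the last class, it is a tile for $\tau^1,\dots,\tau^g$. Replace these subterms of $C[\bullet]$ by leaves, and call the result $\theta$.

* If the spine has neither $\mathbf U$-edges nor $\mathbf R$-edges, then $\theta$ is linear.
* If it has a $\mathbf U$-edge, then it has no $\wedge$-edge and no $\mathbf R$-edge, and the siblings of its $\mathbf U$-edges are disjunctive. So $\theta$ is disjunctive.
* If it has an $\mathbf R$-edge, then dually $\theta$ is conjunctive.

By Lemmas 4 and 6, the set $I\times W$ splits into at most $10n$ tiles. The total is $O(n^5)$.

**Case 2: the spine has both.** Then it has no $\wedge$-edge and no $\vee$-edge. Its edges are $\tau\mathbf U\square$ with $\tau$ disjunctive, and $\tau\mathbf R\square$ with $\tau$ conjunctive. We include $\mathbf F$ and $\mathbf G$ as the cases where $\tau$ is a constant.

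By Lemma 6, there are $O(n)$ intervals such that, on each of them, every sibling takes its values in $\{y,\top\}$ or in $\{\emptyset,y\}$, respectively. Here $y$ is a fixed set that depends on the sibling and the interval. Fix such an interval $I$.

*Claim.* Let $\psi$ be the subterm $j$ steps above the hole. Then $I$ splits into an initial interval $I'$ and a final interval $I''$ with the following properties. On $I'$ we have $\psi_i\in\{L,H\}$ for fixed sets $L\subseteq H$. On $I''$ the sequence $(\psi_i)$ has variation at most $8j$.

For $j=0$, take $I'=I$, $L=\emptyset$ and $H=\top$. For the induction step, by duality let $\psi=\tau\mathbf U\chi$ with $\tau_i\in\{y,\top\}$. Let $I',I'',L,H$ be given for $\chi$. On $I''$, the variation grows by at most 4, by Lemma 5 with $r_i=y$ and $s_i=\chi_i$.

Let $z$ be the value of $\psi$ at the first position after $I'$. Traverse $I'$ backwards, and watch for the two events $\chi_i=H$ and $\tau_i=y$. By induction along the traversal, the expansion law gives the following values.

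| Events seen so far | $\psi_i$ |
|---|---|
| neither | $L\cup z$ |
| only $\chi_i=H$ | $H\cup z$ |
| only $\tau_i=y$ | $L\cup(y\cap z)$ |
| both | $L':=L\cup(y\cap(H\cup z))$ or $H':=H\cup(y\cap z)$ |

The last row is preserved by further steps because $L\subseteq L'\subseteq H'$, $\ H\cup L'=H'$ and $y\cap L'=y\cap H'=y\cap(H\cup z)$. Before the last row is reached, there are at most two constant runs. Moving them from $I'$ to $I''$ adds at most 4 to the variation. This proves the claim.

At the root, three tiles suffice for $I'$, and $O(n)$ tiles suffice for $I''$. The total is $O(n^2)$. ∎

## C Proof of Proposition 3

A table for $\neg P$ gives a table for $P$, by exchanging $b=0$ and $b=1$. The dual of $P$ holds on a word iff $P$ fails on its letterwise complement. So it suffices to treat types I–IV, and we may negate them.

We call the words $B(x',b_{x'})$ the *blocks*, their concatenation the *prefix*, and $Q(x)$ the *query*. The copies of the period are the *levels*, numbered from the root. The proposition in the innermost hole is $c$. Let $\hat x\in\{0,1\}^{2k}$ be the binary expansion of $x$ followed by its complement. Then $\hat x'\le\hat x$ holds coordinatewise iff $x'=x$.

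**Rigid bits.** In all blocks, give the propositions of each copy of $Y$ these values:

| $\mathbf Fq$ | $\mathbf Gq$ | $p\,\mathbf Uq$ | $p\,\mathbf Rq$ |
|---|---|---|---|
| $q=0$ | $q=1$ | $p=1,\ q=0$ | $p=0,\ q=1$ |

If the query sets all propositions of the copy to a bit $y$ forever, then the copy has truth value $y$ at every position. We call it a *rigid bit*. Unless stated otherwise, all copies of $Y$ are used in this way.

Let $p$ be the proposition of a context $\gamma_\wedge$. Then $\gamma_\wedge[\chi]$ agrees with $p\wedge\chi$ along the word in two situations:

* $\chi$ is a rigid bit, and $p$ is false in the query;
* $p$ never holds at two consecutive positions.

Dually, $\gamma_\vee[y]$ agrees with $p\vee y$ if $y$ is a rigid bit and $p$ is true in the query.

**Type I.** Take $m=2k$ and blocks of one letter. Level $j$ contributes the conjunct $p_j\vee y_j$. The block $B(x',b)$ sets $p_j=1-\hat x'_j$ and $c=b$. The query sets $y_j=\hat x_j$, $p_j=1$ and $c=0$. The argument of $D$ then holds at block $x'$ iff $x'=x$ and $b_x=1$. It holds nowhere in the query.

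If $D$ has a proposition, make it true in the prefix and false in the query. Then $D$ asks for a position of the prefix at which its argument holds. So $P_m$ holds iff $b_x=1$.

**Type IV with $\tau=\bullet\wedge\gamma_\vee[\mathbf F\bullet]$ or $\tau=\gamma_\vee[\bullet\wedge\mathbf F\bullet]$.** Take blocks of two letters. In the query, make the two propositions of $\tau$ outside $\mathbf F$ true. Then $\tau$ behaves as $p\wedge(p'\vee y)$, as $p'\vee(p\wedge y)$, or as $(p\wedge y)\,\mathbf Up'$, and it is true in the query. In each case we can give $\tau$ the values $(y,1)$ or $(0,1)$ on each block, as we choose. We can also make it false on the whole prefix.

Take $m=2k+1$, and make the outermost copy of $\tau$ false on the prefix. The formula then says that its left argument $\chi$ holds throughout the prefix.

Index the other copies by $j=1,\dots,2k$, and set $y_j=1-\hat x_j$. On $B(x',b)$, give copy $j$ the values $(y_j,1)$ if $\hat x'_j=1$, and $(0,1)$ otherwise. Set $c=b$ on this block. Then $\chi$ holds at the second position of each block. At the first position it holds iff $c$ or one of these $2k$ copies does, that is, iff $b_{x'}=1$ or $x'\ne x$. So $P_m$ holds iff $b_x=1$.

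**A walk that reads one entry.** The remaining families simulate the following process. Block $x'$ owns the *cells* $2x'$ and $2x'+1$, and the cell $2^{k+1}$ is the *exit*. A token starts in cell 0 and makes $\ell=2k+2$ steps. Step $j$ has a control bit $\varepsilon_j$ and a set $K_j$ of cells, which always contains the exit. If $\varepsilon_j=1$, the token moves to the first cell of $K_j$ at or after its current cell. Otherwise it stays.

Let $x_1,\dots,x_k$ be the bits of $x$, most significant first. The steps are as follows.

| Steps | Cells of $K_j$ besides the exit | $\varepsilon_j$ |
|---|---|---|
| one for each $d=1,\dots,k$ | cells of blocks whose $d$-th bit is 1 | $x_d$ |
| one step | odd cells, and cells $2x'$ with $b_{x'}=0$ | 1 |
| one step | even cells | 1 |
| one for each $d=k,\dots,1$ | cells of blocks whose $d$-th bit is 0 | $1-x_d$ |

The control bits depend only on $x$. Whether a cell of block $x'$ belongs to $K_j$ depends only on the cell and on $b_{x'}$.

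*Claim.* The token ends at the exit iff $b_x=1$.

After the first $k$ steps, the token is in cell $2x$. After the next two, it is in cell $2(x+b_x)$.

If $b_x=0$, the token never moves again. Indeed, an active step for $d$ has $x_d=0$, so the current cell is already in $K_j$.

If $b_x=1$, then before the step for $d$, the token is in the first cell after all blocks that begin with $x_1\cdots x_d$. If $x_d=1$, this is also the first cell after all blocks that begin with $x_1\cdots x_{d-1}$. If $x_d=0$, the step crosses exactly the blocks that begin with $x_1\cdots x_{d-1}1$, and so reaches that cell. After the step for $d=1$, the token is at the exit. This proves the claim.

**Type II.** Take $m=\ell$ and one position per cell. The exit is the first position of the query. The left argument of level $j$ is $p_j\wedge y_j$. Let $p_j$ hold exactly in the cells of the prefix outside $K_j$, and set $y_j=\varepsilon_j$. Let $c$ hold exactly in the query.

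The formula holds iff there are positions $0=t_0\le t_1\le\dots\le t_\ell$ such that $t_\ell$ is in the query and $p_j\wedge y_j$ holds on $[t_{j-1},t_j)$ for every $j$. The largest possible $t_j$ is given by the move of the token, which is monotone in $t_{j-1}$. So $P_m$ holds iff the token exits, that is, iff $b_x=1$.

**Type III.** Each level has a proposition $p$, which *marks* some positions of the prefix. We never mark two consecutive positions. The level then maps $\chi$ to $p\wedge\chi$ if its rigid bit is 0, and to $\mathbf F(p\wedge\chi)$ if the bit is 1. We call it a *test* in the first case and a *jump* in the second. Let $c$ be true everywhere.

Take $m=3\ell$. Give each cell $6\ell$ positions, with offsets $0,\dots,6\ell-1$. Step $j$ is simulated by three consecutive levels.

* The first is a jump and the second is a test. Both mark offset $6j-6$ of every cell, and offset $6j-2$ of the cells in $K_j$.
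* The third is a test if $\varepsilon_j=1$, and a jump otherwise. It marks offset $6j-4$ of every cell, and offset $6j-2$ of the cells in $K_j$.

Each triple begins with a jump, so it is best to finish each triple as early as possible. Suppose triple $j$ starts in cell $z$, at an offset of at most $6j-6$. If $\varepsilon_j=0$, it can finish in the same cell, at an offset of at most $6j-4$. If $\varepsilon_j=1$, it must finish at a position marked by both tests. The earliest choice is offset $6j-2$ of the first cell of $K_j$ at or after $z$, and there is no choice if that cell is the exit.

So $P_m$ holds iff the token does not exit, that is, iff $b_x=0$.

**Type IV with $\tau=\gamma_\wedge[Y]$ other than $\bullet\wedge\mathbf F\bullet$.** We use the levels and the marks of type III for the negated formula. Let $T_0$ be the first position of the query. Let the proposition $p$ of $\gamma_\wedge$ be false exactly at the marked positions and at $T_0$.

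* If $\tau=Y\mathbf Rp$, let $Y$ be a rigid bit $y$.
* If $\tau=p\wedge Y$, set the propositions of $Y$ to $y$ at $T_0$, and to 1 afterwards. Since $Y\ne\mathbf F\bullet$, it still has the value $y$ throughout the prefix.

In both cases, $\tau$ equals $p\wedge y$ on the prefix, is false at $T_0$, and is true afterwards. Let $c$ hold exactly in the query. Then every subformula on the spine is true throughout the query.

Consider $\neg(\chi\mathbf U\tau)$ at a position of the prefix. If $y=1$, it holds iff the position is marked and $\neg\chi$ holds there. This is a test. If $y=0$, it holds iff $\neg\chi$ holds at this or a later position of the prefix. This is a jump that may also land on unmarked positions.

The analysis of type III uses the marks of jumps only to show that certain positions can be reached. It therefore applies unchanged, and $\neg P_m$ holds iff $b_x=0$. ∎
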